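\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand\Open{\mathcal O}
\newcommand\Lform{\mathcal L}
\newcommand\real{\mathbb R}
\newcommand\rat{\mathbb Q}
\newcommand\nat{\mathbb N}
\newcommand\PN{\mathbb{PN}}
\newcommand\Sierp{\mathbb S}
\newcommand\creal{\overline{\real}_+}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\diff{\smallsetminus}
\newcommand\one{\mathbf 1}
\newcommand\Pred{\mathbf P}
\newcommand\rast{\circledast}
\newcommand\sub{\mathrm{sub}}
\newcommand\super{\mathrm{super}}
\newcommand\lin{\mathrm{lin}}
\newcommand\R{\mathrel R}
\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemdef}[thm]{Lemma and Definition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
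\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Enough Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two representation theorems underlie the prevision models of mixed choice:
  sublinear previsions are suprema of linear previsions, and arbitrary
  previsions are suprema of superlinear previsions. Both have been proved only
  under assumptions on the base space. We show that both fail on the rationals
  and on some complete lattices, and we find which assumptions are necessary.
  On a countably based sober Borel space, each of them holds if and only if the
  space is quasi-Polish. Each of them holds throughout a cartesian closed class
  of qcb spaces containing Sierpi\'nski space if and only if all the spaces in
  the class are core-compact. For the second theorem, the same is true of
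  classes of arbitrary dcpos.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a topological space $X$. The lower semicontinuous maps from $X$ to
$\creal \eqdef [0,\infty]$ form a dcpo $\Lform X$, and previsions on $X$ are
the Scott-continuous, positively homogeneous functionals on that dcpo (see
Section~\ref{sec:prelim} for definitions). Linear previsions are integrals
against continuous valuations, and describe probabilistic choice. Superlinear,
sublinear and arbitrary previsions are meant to describe probabilistic choice
mixed with demonic choice, with angelic choice, and with both. That reading
rests on three statements.
\begin{itemize}
\item[(D)] Every superlinear prevision is a pointwise minimum of linear
  previsions.
\item[(A)] Every sublinear prevision is a pointwise supremum of linear
  previsions.
\item[(M)] Every prevision is a pointwise supremum of superlinear previsions.
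\end{itemize}
They are what makes predicate transformer semantics agree with state
transformer semantics. Goubault-Larrecq proved (D) for every space
\cite{Iso}. He proved (A) \cite{Iso,Err} and, recently, (M) \cite{Just} under
assumptions on $X$, such as core-compactness. One may hope that these
assumptions are artifacts of the proofs, as happened with (D), which was first
known for continuous dcpos only.

We will see that they are not, and we will determine what is needed in the two
main settings where previsions are used.
\begin{itemize}
\item At first order, what is needed is \emph{completeness}. A countably based
  sober Borel space satisfies (A), or equivalently (M), if and only if it is
  quasi-Polish (Theorem~\ref{thm:borel}).
\item At higher order, what is needed is \emph{core-compactness}. Let $\Sierp$
  be Sierpi\'nski space and
  $T(X) \eqdef \Sierp^X \times \Sierp^{\Sierp^X} \times
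  \Sierp^{\Sierp^{\Sierp^X}}$. If $X$ is a quotient of a countably based space,
  then $T(X)$ satisfies (A), or equivalently (M), if and only if $X$ is
  core-compact. If $X$ is any dcpo, then $T(X)$ satisfies (M) if and only if
  $X$ is core-compact (Theorem~\ref{thm:higher}).
\end{itemize}
The failures of (A) are large. Each time, we build a normalized sublinear
prevision that gives value $1$ to some open set, while every valuation below it
gives that set value at most $1/2$. On $\rat$, one such prevision is
\begin{equation}
  \label{eq:Q}
  F(h) \eqdef \sup_I \frac12 \Bigl( \inf_{I \cap \rat} h
  + \inf_{(I+\sqrt2) \cap \rat} h \Bigr),
\end{equation}
where $I$ ranges over the non-empty open intervals of $\real$. There is no
probability valuation below it at all.

\emph{Outline.} Section~\ref{sec:prelim} collects definitions and earlier work.
Section~\ref{sec:gaps} introduces \emph{gaps}, our witnesses to the failure of
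(A). Section~\ref{sec:links} gives the \emph{link} construction, from which all
our gaps arise. Borel spaces are dealt with in Section~\ref{sec:borel}, where
we also show that the Borel assumption cannot be removed. Higher types are the
subject of Section~\ref{sec:higher}. In Section~\ref{sec:back}, we draw the
consequences for the isomorphism theorems of \cite{Iso,Just}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology and order.}
Our reference is \cite{Book}. The symbols $\dc$ and $\upc$ denote downward and
upward closure for the specialization preordering. Dcpos always have their
Scott topology, and a product of dcpos has the Scott topology of the product
ordering. This applies to $\Lform X$ and to the lattice $\Open X$ of open
subsets of $X$, so that we can form $\Open^2 X \eqdef \Open(\Open X)$ and
$\Open^3 X \eqdef \Open(\Open^2 X)$. If $L \subseteq X$ is compact, then
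$\blacksquare L \eqdef \{U \in \Open X \mid L \subseteq U\}$ is an element of
$\Open^2 X$.

Given a subset $S$ and an open subset $V$ of $X$, we write $S \Subset V$ if
every directed family of open sets whose union contains $V$ has a member that
contains $S$. The sets $S \Subset V$ are included in $V$, and are stable under
finite unions and under $\upc$. The space $X$ is \emph{core-compact} if every
point of every open set $V$ has an open neighborhood $V' \Subset V$;
equivalently, if $\Open X$ is a continuous lattice. Continuous lattices are
core-compact, and are stable under finite products.

\subsection{Previsions and continuous valuations.}
A \emph{prevision} on $X$ is a Scott-continuous map
$F \colon \Lform X \to \creal$ with $F(ah)=aF(h)$ for all real $a \geq 0$. It
is \emph{sublinear}, \emph{superlinear} or \emph{linear} if $F(h+k)$ is always
at most, at least, or equal to $F(h)+F(k)$. It is \emph{subnormalized}, resp.\
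\emph{normalized}, if $F(\one+h)$ is always at most, resp.\ equal to, $1+F(h)$.
Previsions are ordered pointwise. Keimel's \emph{sandwich theorem}
\cite[Theorem~8.2]{Keimel} implies that, between a superlinear prevision and a
larger sublinear prevision, there is always a linear prevision.

A \emph{continuous valuation} is a Scott-continuous map
$\nu \colon \Open X \to \creal$ with $\nu(\emptyset)=0$ and
$\nu(U)+\nu(V)=\nu(U \cup V)+\nu(U \cap V)$. Linear previsions $\Lambda$ and
continuous valuations $\nu$ correspond to each other through
$\nu(U)=\Lambda(\chi_U)$ and $\Lambda(h)=\int h\,d\nu$ \cite{Tix}. We call
$\nu$ a \emph{subprobability valuation} if $\nu(X) \leq 1$. In that case, for
all open sets $U' \subseteq U$ and $V' \subseteq V$, modularity yields
\begin{equation}
  \label{eq:mod}
  \nu(U \cup V)-\nu(U' \cup V') \leq (\nu(U)-\nu(U'))+(\nu(V)-\nu(V')).
\end{equation}

\subsection{Representation theorems.}
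\label{sec:repr}
We say that $X$ has the \emph{Hahn--Banach property} if it satisfies (A), and
the \emph{maximin property} if it satisfies (M). The cone $\Lform X$ is
\emph{locally convex} if each of its points has a base of convex open
neighborhoods.

\begin{fact}
  \label{fact:lc}
  A space $X$ has the maximin property if and only if $\Lform X$ is locally
  convex \cite[Lemma~7.10, Remark~7.11]{Just}. This is the case if $X$ is
  core-compact \cite[Lemma~6.12]{Keimel}, or if $X$ is quasi-Polish
  \cite[Lemma~13.6]{LCS}.
\end{fact}

Let $\rast$ be nothing, ``$\leq 1$'' or ``$1$''. As in \cite{Just},
$\Pred^\rast X$ is the space of all, resp.\ subnormalized, resp.\ normalized
previsions, and the subscripts $\sub$, $\super$, $\lin$ select the sublinear,
superlinear and linear ones. Let $r_\sub$ map every non-empty closed convex
subset of $\Pred^\rast_\lin X$ to its pointwise supremum in
$\Pred^\rast_\sub X$. Let $\sup_X$ map every non-empty closed subset of
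$\Pred^\rast_\super X$ to its pointwise supremum in $\Pred^\rast X$. Sets of
closed sets have the lower Vietoris topology.

Functional representations of powercones over continuous dcpos go back to
\cite{Cont,KP09,TKP}; see also \cite{KP17}. The map $r_\sub$ is a homeomorphism
if $X$ is core-compact or quasi-Polish, among other cases
\cite[Theorem~4.11]{Iso}, \cite{Err}. The \emph{second isomorphism theorem}
\cite[Theorem~7.21]{Just} states that $\sup_X$ restricts to a homeomorphism
from a certain subspace of its domain onto $\Pred^\rast X$, for instance if
$\rast$ is nothing and $X$ is core-compact.

The general results of \cite{Iso,Err,Just} go through the local convexity of
$\Lform X$. That property is discussed in \cite{Blog}, and $\Lform\rat$ is
known not to have the stronger property of local linearity
\cite[Example~6.40]{Bary}. A failure of local convexity does not by itself
refute (A), which only concerns the closed convex subsets of $\Lform X$. We are
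not aware of any earlier counterexample to (A).

\subsection{Countably based spaces.}
\label{sec:cb}
Every countably based $T_0$ space embeds in the powerset $\PN$ of $\nat$,
ordered by inclusion, with its Scott topology. A base of that topology consists
of the sets $\upc a$ with $a$ finite. The set $\PN$ also has the finer, compact
metrizable Cantor topology, with the same Borel sets. If $C$ is Cantor-compact,
then so are $\upc C$ and $\dc C$, because inclusion is a closed relation. Then
$\dc C$ is Scott-closed, because a directed family converges to its union.

A space is \emph{Borel} if it is homeomorphic to a Borel subspace of $\PN$. It
is \emph{quasi-Polish} if it is homeomorphic to a subspace of $\PN$ whose
complement is a countable union of differences of Scott-open sets
\cite{dB13}. The metrizable quasi-Polish spaces are the Polish spaces. Since
$\Lform X$ depends only on the sobrification of $X$, it is natural to restrict
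to sober spaces.

We will use the following results.
\begin{enumerate}
\item[(B1)] In a Polish space, analytic sets and their complements have the
  Baire property, and are measurable for every finite Borel measure. Such
  measures are inner regular with respect to compact sets
  \cite[21.6, 21.10, 17.11]{Kechris}.
\item[(B2)] (Jankov, von Neumann.) A Borel relation between two Polish spaces
  contains the graph of a function with the same domain, measurable for the
  $\sigma$-algebra generated by the analytic sets \cite[18.1]{Kechris}.
\item[(B3)] (Solecki \cite{Solecki}.) Let $\mathcal F$ be a family of closed
  subsets of a Polish space. An analytic set that cannot be covered by
  countably many members of $\mathcal F$ contains a $G_\delta$ set that cannot
  be so covered.
\item[(B4)] Every subprobability valuation on $\PN$ extends to a Borel measure
  \cite[Theorem~1]{LCS}.
\end{enumerate}

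Theorem~\ref{thm:borel} has well-known relatives. Among coanalytic separable
metrizable spaces, only the Polish spaces are Prohorov \cite{Preiss}, or
consonant \cite{Bouziad}; consonance is the condition under which the Hoare and
Smyth hyperspaces commute \cite{dBK}. Those results rest on Hurewicz's theorem,
which de Brecht extended to countably based spaces \cite{dB18}. His extension
produces $\mathbf\Pi^0_2$ subspaces rather than closed ones, and a valuation
below a prevision carried by such a subspace need not be carried by it. We will
therefore argue directly.

\subsection{Qcb spaces.}
A \emph{qcb space} is a topological quotient of a countably based space. Such a
space is sequential, and has a countable \emph{pseudobase} $\mathcal P$:
whenever $x_k \to x \in U$ with $U$ open, some $B \in \mathcal P$ is included
in $U$ and contains $x$ and all but finitely many $x_k$ \cite{Schroder,ELS}.
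Taking constant sequences, every open set is a union of members of
$\mathcal P$. In particular, open sets are Lindel\"of.

Qcb spaces form a cartesian closed category, as do dcpos. In both, $\Sierp^X$
is the dcpo $\Open X$ \cite{ELS,BSS}. Since
$\Sierp^X \times \Sierp^Y \cong \Sierp^{X+Y}$, in both categories the object
$T(X)$ of the introduction is the complete lattice
\[
  T(X) = \Open X \times \Open^2 X \times \Open^3 X
\]
with its Scott topology. We take this as the definition of $T(X)$.

\section{Structural properties of gaps}
\label{sec:gaps}

\begin{definition}[Gap]
  A \emph{gap} on a space $X$ is a pair $(F,W_0)$ of a normalized sublinear
  prevision $F$ and an open set $W_0$ such that $F(\chi_{W_0})=1$, and
  $\Lambda(\chi_{W_0}) \leq 1/2$ for every linear prevision $\Lambda \leq F$.
\end{definition}

\begin{lem}
  \label{lem:basic}
  Let $X$ be a topological space.
  \begin{enumerate}
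  \item If $X$ has the maximin property, then it has the Hahn--Banach property.
  \item If $(F,W_0)$ is a gap on $X$, then $F$ is not a pointwise supremum of
    superlinear previsions. In particular, $X$ has neither property.
  \end{enumerate}
\end{lem}
\begin{proof}
  By the sandwich theorem, the superlinear previsions below a sublinear
  prevision $F$ have the same pointwise supremum as the linear previsions below
  $F$. Both claims follow.
\end{proof}

\begin{lem}
  \label{lem:retract}
  Let $Y$ be a retract of $X$. If $X$ has the maximin property, then so does
  $Y$. If $Y$ has a gap, then so does $X$.
\end{lem}
\begin{proof}
  Let $s \colon Y \to X$ and $r \colon X \to Y$ be continuous, with
  $r \circ s = \mathrm{id}_Y$. For every prevision $P$ on $Y$, let
  $P^s(h) \eqdef P(h \circ s)$. For every prevision $P'$ on $X$, let
  $P'^{\,r}(k) \eqdef P'(k \circ r)$. Those operations preserve pointwise
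  suprema, sublinearity, superlinearity and normalization, and $(P^s)^r=P$.

  If $P^s$ is the supremum of superlinear previsions $F_i$, then $P$ is the
  supremum of the superlinear previsions $F_i^r$. If $(F,W_0)$ is a gap on $Y$,
  then $(F^s,r^{-1}(W_0))$ is a gap on $X$. Indeed,
  $F^s(\chi_{r^{-1}(W_0)})=F(\chi_{W_0})=1$, and for every linear
  $\Lambda \leq F^s$ we have $\Lambda^r \leq F$, so
  $\Lambda(\chi_{r^{-1}(W_0)})=\Lambda^r(\chi_{W_0}) \leq 1/2$.
\end{proof}

\section{The link construction}
\label{sec:links}

A non-empty set of pairs $(x,y)$ defines a sublinear prevision
$h \mapsto \sup \frac12(h(x)+h(y))$. This depends only on which open rectangles
meet the set. Hence it still makes sense for a non-empty closed sublocale of
the localic square of $X$, even one with no points. Such sublocales were
discovered by Isbell \cite{Isbell}, and were studied by Plewe \cite{Plewe} and,
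for non-Hausdorff spaces, by de Brecht \cite{dB19}. We borrow that idea, but we
will not need any locale theory.

\begin{definition}[Link]
  A \emph{link} on a space $X$ is a binary relation $R$ on $\Open X$ such that
  $X \R X$ and, for every family ${(U_i)}_{i \in I}$ of open sets and every
  open set $V$:
  \begin{itemize}
  \item $(\bigcup_{i} U_i) \R V$ if and only if $U_i \R V$ for some $i \in I$;
  \item $V \R (\bigcup_{i} U_i)$ if and only if $V \R U_i$ for some $i \in I$.
  \end{itemize}
\end{definition}
A link is monotonic in both arguments, and relates nothing to $\emptyset$. For
$h \in \Lform X$ and $a \in \real$, we write $\{h>a\}$ for the open set
$h^{-1}(]a,\infty])$. This is the whole of $X$ if $a<0$.

\begin{lemdef}
  \label{lemdef:FR}
  For every link $R$ on $X$, the formula
  \[
    F_R(h) \eqdef \tfrac12 \sup \bigl\{a+b \mid a,b \in \real,\
    \{h>a\} \R \{h>b\} \bigr\}
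  \]
  defines a normalized sublinear prevision. For every open set $W$, we have
  $F_R(\chi_W)=1$ if $W \R W$, and $F_R(\chi_W) \leq 1/2$ otherwise.
\end{lemdef}
\begin{proof}
  Call $(a,b)$ \emph{admissible} for $h$ if $\{h>a\} \R \{h>b\}$. All pairs of
  negative numbers are admissible, so $F_R(h) \geq 0$. They are the only pairs
  that are admissible for $0$, so $F_R(0)=0$. A change of variables gives
  $F_R(ch)=cF_R(h)$ for $c>0$, and $F_R(\one+h)=1+F_R(h)$.

  Since $R$ is monotonic, so is $F_R$. Let $h$ be the supremum of a directed
  family ${(h_i)}_{i \in I}$, and $(a,b)$ be admissible for $h$. We have
  $\{h>a\}=\bigcup_i \{h_i>a\}$, and similarly with $b$, so
  $\{h_i>a\} \R \{h_j>b\}$ for some $i$ and $j$. Then $(a,b)$ is admissible for
  any member of the family above $h_i$ and $h_j$. Hence $F_R$ is
  Scott-continuous.

  Let $(a,b)$ be admissible for $h+k$. We have
  \[
    \{h+k>a\} = \bigcup_{a' \in \real} \{h>a'\} \cap \{k>a-a'\},
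  \]
  and similarly with $b$. Hence, for some $a'$ and $b'$, the set
  $\{h>a'\} \cap \{k>a-a'\}$ is related to $\{h>b'\} \cap \{k>b-b'\}$. Then
  $(a',b')$ is admissible for $h$ and $(a-a',b-b')$ is admissible for $k$. It
  follows that $a+b \leq 2F_R(h)+2F_R(k)$, so $F_R$ is sublinear.

  Finally, every pair $(a,b)$ that is admissible for $\chi_W$ satisfies
  $a,b<1$. If $W \R W$, then all those pairs are admissible. Otherwise, $a$ or
  $b$ must be negative, so $a+b<1$.
\end{proof}

\begin{prop}
  \label{prop:criterion}
  Let $R$ be a link on $X$, and $W_0$ be an open set with $W_0 \R W_0$. Assume
  that, for every subprobability valuation $\nu$ on $X$ and every $\epsilon>0$,
  there is an open set $W$ such that $W \R W$ fails and
  $\nu(W) \geq \nu(W_0)-\epsilon$. Then $(F_R,W_0)$ is a gap.
\end{prop}
\begin{proof}
  We have $F_R(\chi_{W_0})=1$. A linear prevision $\Lambda \leq F_R$ satisfies
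  $\Lambda(\one) \leq 1$, so it corresponds to a subprobability valuation
  $\nu$. With $W$ as in the statement,
  $\nu(W_0)-\epsilon \leq \nu(W) \leq F_R(\chi_W) \leq 1/2$. We let $\epsilon$
  tend to $0$.
\end{proof}

\begin{example}
  \label{ex:Q}
  For open subsets $U$ and $V$ of $\real$, let $(U \cap \rat) \R (V \cap \rat)$
  if and only if $U \cap (V-\sqrt2)$ is non-empty. When that open set is
  non-empty, it meets both $\rat$ and $\rat-\sqrt2$. Hence the condition
  depends only on $U \cap \rat$ and $V \cap \rat$. This defines a link on
  $\rat$, and $F_R$ is the prevision (\ref{eq:Q}).

  Let $\nu$ be a subprobability valuation on $\rat$, and
  $m(q) \eqdef \nu(\rat)-\nu(\rat \diff \{q\})$. By Scott-continuity, $q$ has
  clopen neighborhoods whose values are arbitrarily close to $m(q)$. Continuous
  valuations are countably subadditive, so $\sum_q m(q) \geq \nu(\rat)$. By
  modularity, $\nu(W) \geq \sum_{q \in E} m(q)$ for every finite set $E$ and
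  every open set $W \supseteq E$. Since $\sqrt2$ is irrational, every finite
  set $E \subseteq \rat$ has an open neighborhood $W$ for which $W \R W$ fails.
  By Proposition~\ref{prop:criterion}, $(F_R,\rat)$ is a gap.
\end{example}

\section{Borel spaces and completeness}
\label{sec:borel}

Up to Proposition~\ref{prop:borel}, $X$ is a Borel subset of $\PN$, with the
topology induced by the Scott topology. We assume that $X$ is sober and not
quasi-Polish. Topological terms applied to other subsets of $\PN$ refer to the
Cantor topology, unless they are prefixed with ``Scott''. We write $z|n$ for
$z \cap \{0,\cdots,n-1\}$.

A \emph{hole} is a set of the form $\upc a \cap \dc C$, with $a$ finite and $C$
compact, that does not meet $X$. Every hole is closed, and is the difference of
the two Scott-open sets $\upc a$ and $\upc a \diff \dc C$.

\begin{lem}
  \label{lem:sober}
  For every $z \in \PN \diff X$, there is a finite set $a \subseteq z$ such
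  that $\upc a \cap \dc z$ is a hole.
\end{lem}
\begin{proof}
  Otherwise, the closed subset $X \cap \dc z$ of $X$ meets the basic open set
  $\upc a$ exactly when $a \subseteq z$. Then it is non-empty, and if it meets
  $\upc a$ and $\upc b$, it meets their intersection $\upc(a \cup b)$. Hence it
  is irreducible, and is the closure in $X$ of a point $x \in X$. Now $x$ and
  $z$ have the same finite subsets, so $z=x \in X$, a contradiction.
\end{proof}

\begin{lem}
  \label{lem:G}
  There are a finite set $a$ and a non-empty $G_\delta$ set
  $G \subseteq \upc a$ such that:
  \begin{enumerate}
  \item no point of $X \cap \upc a$ is below a point of $G$;
  \item no non-empty relatively open subset of $G$ is included in a hole.
  \end{enumerate}
\end{lem}
\begin{proof}
  Call a set \emph{small} if it can be covered by countably many holes. If
  $\PN \diff X$ were small, it would be a countable union of holes, and $X$
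  would be quasi-Polish. By (B3), $\PN \diff X$ therefore contains a $G_\delta$
  set $G_0$ that is not small. The union of the small relatively open subsets
  of $G_0$ is small, by second countability. Let $G_1$ be its complement in
  $G_0$. This is a non-empty $G_\delta$ set, hence a Polish space, and none of
  its non-empty relatively open subsets is small.

  For every finite $a$, let $N_a \eqdef \upc a \diff \upc(X \cap \upc a)$.
  Since $X$ is Borel, $N_a$ is coanalytic, so $N_a \cap G_1$ has the Baire
  property in $G_1$. By Lemma~\ref{lem:sober}, the countably many sets $N_a$
  cover $G_1$. Hence one of them is comeager in some non-empty relatively open
  subset $O$ of $G_1$, and contains a dense $G_\delta$ subset $G$ of $O$. Then
  $G \subseteq \upc a$ and (1) holds.

  For (2), let $B$ be an open set that meets $G$. Since $G$ is dense in $O$ and
  holes are closed, a hole that contains $B \cap G$ also contains $B \cap O$.
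  That is impossible, since $B \cap O$ is not small.
\end{proof}

The next lemma is obtained by a Hurewicz scheme. Its item~(2) replaces the
usual requirement that $X$ contain a dense subset of $K$.

\begin{lem}
  \label{lem:K}
  There are a finite set $a$, a set $K \subseteq \upc a$ homeomorphic to Cantor
  space, and a countable set $Q \subseteq K$, such that:
  \begin{enumerate}
  \item no point of $X \cap \upc a$ is below a point of $K \diff Q$;
  \item for every Scott-open set $U$, and every non-empty relatively open
    subset $B$ of $K$ included in $U$, some point of $X \cap U$ is below some
    point of $B$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We take $a$ and $G$ from Lemma~\ref{lem:G}, and we work in the closure
  $K_0 \subseteq \upc a$ of $G$. For every $n \in \nat$, let
  \[
    H_n \eqdef \{z \in K_0 \mid a \cup z|n \subseteq x \subseteq z
    \text{ for some } x \in X\}.
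  \]
  The sets $H_n$ decrease, and are disjoint from $G$ by Lemma~\ref{lem:G}~(1).
  We claim that each $H_n$ is dense in $K_0$. Let $B$ be a non-empty clopen
  subset of $K_0$. Shrinking it, we may assume that $z|n$ takes a constant
  value $b$ on $B$. The set $\upc(a \cup b) \cap \dc B$ contains $B \cap G$, so
  it is not a hole, by Lemma~\ref{lem:G}~(2). It therefore contains a point
  $x \in X$. This is below some $z \in B$, and then $z \in H_n$.

  Since $G$ and $H_0$ are disjoint and dense, $K_0$ has no isolated point. We
  write $G$ as $\bigcap_n O_n$, where each $O_n$ is open and dense in $K_0$.
  For every finite sequence $s$ of natural numbers, of length $|s|$, we build a
  non-empty clopen subset $B_s$ of $K_0$ and a point $z_s \in B_s \cap H_{|s|}$.
  For the empty sequence, $B_s \eqdef K_0$. Given $B_s$, we pick $z_s$ by
  density. Then we choose a strictly decreasing base
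  $C_0 \supsetneq C_1 \supsetneq \cdots$ of clopen neighborhoods of $z_s$ in
  $B_s$, and non-empty clopen sets
  \[
    B_{sk} \subseteq (C_k \diff C_{k+1}) \cap O_{|s|} \qquad (k \in \nat).
  \]
  Let $Q$ be the set of all the points $z_s$, and $K$ be its closure. Each
  $z_s$ is the limit of the points $z_{sk} \neq z_s$. Hence $K$ has no isolated
  point, and is homeomorphic to Cantor space. It also follows that
  $\{z_s \mid |s| \geq n\}$ is dense in $K$, so $H_n \cap K$ is dense in $K$,
  for every $n$.

  (1) The set $Q \cap B_s$ consists of the points $z_t$ such that $t$ extends
  $s$. It is included in the closed set $\{z_s\} \cup \bigcup_k B_{sk}$. Since
  $B_s$ is open, so is $K \cap B_s$ included in that closed set. A point of
  $K \diff Q$ that lies in $B_s$ therefore lies in some
  $B_{sk} \subseteq O_{|s|}$. By induction, it lies in every $O_n$. Hence
  $K \diff Q \subseteq G$, and we apply Lemma~\ref{lem:G}~(1).

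  (2) We pick $z' \in B$, and $n$ such that $\upc(z'|n) \subseteq U$. By
  density, there is a point $z \in B \cap H_n$ with $z|n=z'|n$. The definition
  of $H_n$ gives us $x \in X$ with $z'|n \subseteq x \subseteq z$, and then
  $x \in U$.
\end{proof}

\begin{lem}
  \label{lem:null}
  Let $a$, $K$, $Q$ be as in Lemma~\ref{lem:K}. Let $\nu$ be a subprobability
  valuation on $X$, and $\epsilon>0$. There is a compact set $E \subseteq Q$
  with the following property. For every open neighborhood $N$ of $E$ in $K$,
  there is a Scott-open set $U$ such that $U \cap K \subseteq N$ and
  $\nu(U \cap X) \geq \nu(\upc a \cap X)-\epsilon$.
\end{lem}
\begin{proof}
  By (B4), there is a Borel measure $\mu$ on $\PN$ such that
  $\mu(U)=\nu(U \cap X)$ for every Scott-open set $U$. A hole is the difference
  of two nested Scott-open sets with the same trace on $X$, so it is
  $\mu$-null.

  We claim that the analytic set $A \eqdef \upc a \cap \dc(K \diff Q)$ is
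  $\mu$-null. By (B1) and (B2), there is a $\mu$-measurable map $f$ from $A$ to
  the Polish space $K \diff Q$ such that $x \subseteq f(x)$ for every
  $x \in A$. For every compact set $C \subseteq K \diff Q$, the set $f^{-1}(C)$
  is included in $\upc a \cap \dc C$, which is a hole by
  Lemma~\ref{lem:K}~(1). Hence the image under $f$ of the restriction of $\mu$
  to $A$ vanishes on compact sets. By inner regularity it is zero, and this
  proves the claim.

  We can therefore find a compact set $L \subseteq \upc a \diff A$ with
  $\mu(L) \geq \mu(\upc a)-\epsilon$. Let $E \eqdef K \cap \upc L$. This is
  compact, and is included in $Q$ because $L$ misses $A$. Given $N$, let $U$ be
  the complement of $\dc(K \diff N)$. Then $U$ is Scott-open and
  $U \cap K \subseteq N$. Every point of $K$ above a point of $L$ is in
  $E \subseteq N$, so $L \subseteq U$. Hence
  $\nu(U \cap X)=\mu(U) \geq \mu(L) \geq \nu(\upc a \cap X)-\epsilon$.
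\end{proof}

\begin{prop}
  \label{prop:borel}
  Every sober Borel space that is not quasi-Polish has a gap.
\end{prop}
\begin{proof}
  Let $a$, $K$, $Q$ be as in Lemma~\ref{lem:K}. We identify $K$ with the
  uncountable topological group $(\mathbb Z/2\mathbb Z)^\nat$. Translation by
  an element outside the countable set $Q-Q$ is a homeomorphism $\theta$ of $K$
  such that $\theta(Q) \cap Q=\emptyset$. For Scott-open sets $U$ and $V$, let
  \[
    (U \cap X) \R (V \cap X) \quad\text{if and only if}\quad
    \theta(z) \in V \text{ for some } z \in K \cap U.
  \]
  We check that this depends only on the traces on $X$. Assume that the
  relatively open subset $B \eqdef K \cap U \cap \theta^{-1}(V)$ of $K$ is
  non-empty, and let $U'$ be Scott-open with $U' \cap X=U \cap X$. By
  Lemma~\ref{lem:K}~(2), some $x \in X \cap U$ is below some $z \in B$. Then
  $x \in U'$, so $z \in U'$, and $\theta(z) \in V$. Hence $U$ can be replaced
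  by $U'$. The same argument applied to $\theta(B)$ shows that $V$ can be
  replaced by any Scott-open set with the same trace.

  It is now clear that $R$ is a link on $X$. The open set
  $W_0 \eqdef \upc a \cap X$ satisfies $W_0 \R W_0$, since
  $K \subseteq \upc a$.

  Given $\nu$ and $\epsilon$, let $E$ be as in Lemma~\ref{lem:null}. The
  compact sets $E$ and $\theta(E)$ are disjoint, so they have disjoint open
  neighborhoods $N_1$ and $N_2$ in $K$. Then
  $N \eqdef N_1 \cap \theta^{-1}(N_2)$ is an open neighborhood of $E$ that is
  disjoint from $\theta(N)$. Let $U$ be given by Lemma~\ref{lem:null}, and
  $W \eqdef U \cap X$. Since $U \cap K \subseteq N$, the relation $W \R W$
  fails. Since $\nu(W) \geq \nu(W_0)-\epsilon$,
  Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{thm}[First characterization]
  \label{thm:borel}
  For every sober Borel space $X$, the following are equivalent:
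  \begin{enumerate}
  \item $X$ is quasi-Polish;
  \item $\Lform X$ is locally convex;
  \item every prevision on $X$ is a pointwise supremum of superlinear
    previsions;
  \item every sublinear prevision on $X$ is a pointwise supremum of linear
    previsions;
  \item $X$ has no gap.
  \end{enumerate}
\end{thm}
\begin{proof}
  The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are
  Fact~\ref{fact:lc}, and $(3) \Rightarrow (4) \Rightarrow (5)$ are
  Lemma~\ref{lem:basic}. Proposition~\ref{prop:borel} shows
  $(5) \Rightarrow (1)$.
\end{proof}

The theorem applies, for example, to all countable, countably based sober
spaces, and to all Borel subspaces of Polish spaces. Some definability
assumption is needed, as we now show.

\begin{example}
  \label{ex:bernstein}
  Let $X$ be a Bernstein subset of Cantor space $K \eqdef \{0,1\}^\nat$. This
  is a countably based sober space, and it is not quasi-Polish. Every compact
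  subset of $Z \eqdef K \diff X$ is countable. We claim that every
  subnormalized sublinear prevision $F$ on $X$ is a pointwise supremum of
  linear previsions, so that $X$ has no gap.
  \begin{enumerate}
  \item Let $\mathcal C$ be the set of finite Borel measures $\mu$ on $K$ such
    that $\int g\,d\mu \leq F(g|_X)$ for every continuous map $g \geq 0$. It is
    convex, and is compact metrizable in the weak$^*$ topology. Writing $g^+$
    for $\max(g,0)$, the Hahn--Banach and Riesz theorems give
    $\max_{\mu \in \mathcal C} \int g\,d\mu=F(g^+|_X)$ for every continuous
    $g \colon K \to \real$.
  \item For every $z \in Z$, the convex set
    $\mathcal C_z \eqdef \{\mu \in \mathcal C \mid \mu\{z\}=0\}$ is dense in
    $\mathcal C$. Indeed, $g^+|_X$ is the directed supremum of the maps
    $(g\chi_{K \diff N})^+|_X$, where $N$ ranges over the clopen neighborhoods
    of $z$. The restriction of any $\mu \in \mathcal C$ to $K \diff N$ is in
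    $\mathcal C_z$. By (1) and Scott-continuity, $\int g\,d\mu$ has the same
    supremum over $\mathcal C_z$ as over $\mathcal C$, for every continuous
    $g$. Density follows by separation.
  \item The map $\phi(\mu) \eqdef \sum_{x \in K} \mu\{x\}^2$ is upper
    semicontinuous on $\mathcal C$: it is the infimum over $n$ of the sums of
    the squared measures of the cylinders of length $n$. Hence its points of
    continuity are dense. Let $\mu$ be one of them, let $z \in Z$, and let
    $\mu_k \in \mathcal C_z$ tend to $\mu$. Then
    \[
      \mu\{z\}^2 \leq \sum_{x \in K} (\mu\{x\}-\mu_k\{x\})^2
      = 2\phi(\mu)+2\phi(\mu_k)-4\phi\bigl(\tfrac{\mu+\mu_k}2\bigr),
    \]
    which tends to $0$. Hence $\mu$ has no atom in $Z$. It therefore vanishes
    on the compact subsets of $Z$, and so on its Borel subsets.
  \item For such a $\mu$, the formula $\nu(U \cap X) \eqdef \mu(U)$, where $U$
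    is open in $K$, therefore defines a continuous valuation $\nu$ on $X$. It
    satisfies $\int g|_X\,d\nu=\int g\,d\mu$ for every continuous $g \geq 0$.
    Every element of $\Lform X$ is a directed supremum of such maps $g|_X$.
    Hence the linear previsions obtained this way are below $F$, and by (1) and
    density, their supremum is $F$. \qed
  \end{enumerate}
\end{example}

\section{Higher types and core-compactness}
\label{sec:higher}

Completeness is not preserved by function spaces, and we will see that it is
not enough at higher order. Let $D(X)$ be the complete lattice
$\Open X \times \Open^2 X$. Both $D(X)$ and $D(\Open X)$ are retracts of
$T(X)$. The following notion is modeled on the metric fan, the standard witness
to the failure of local compactness in metrizable spaces.

\begin{definition}[Fan]
  A \emph{fan} in a space $X$ consists of an open set $V$, a point $p \in V$,
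  open sets $U_{n,j}$ and points $x_{n,j} \in V \diff U_{n,j}$
  ($n,j \in \nat$), such that:
  \begin{itemize}
  \item for each $n$, the sets $U_{n,j}$ increase with $j$, and their union is
    $V$;
  \item for every open neighborhood $U$ of $p$, there is an $n_0$ such that
    $x_{n,j} \in U$ for all $n \geq n_0$ and all $j$.
  \end{itemize}
\end{definition}
Given a fan, a finite sequence $s$ of natural numbers, and $g \in \nat^\nat$,
we let
\[
  U_s \eqdef V \cap \bigcap_{n<|s|} U_{n,s(n)}, \qquad
  L_g \eqdef \{p\} \cup \{x_{n,g(n)} \mid n \in \nat\}.
\]
The set $L_g$ is compact, since every open neighborhood of $p$ contains all but
finitely many of its points. We write $g|n$ for the prefix of $g$ of length
$n$.

\begin{lem}
  \label{lem:fan}
  Given a fan in $X$:
  \begin{enumerate}
  \item if an open subset $\mathcal A$ of $\Open X$ contains $U_s$, then $s$
    extends to some $g \in \nat^\nat$ such that $U_{g|n} \in \mathcal A$ for
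    every $n$;
  \item if an open subset $\mathcal B$ of $\Open^2 X$ contains
    $\blacksquare L_g$, then there is an $n$ such that
    $\blacksquare L_{g'} \in \mathcal B$ for every $g'$ that extends $g|n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The set $U_s$ is the increasing union of the sets $U_{sj}$, $j \in \nat$.
  Hence one of them is in $\mathcal A$, and we iterate. For $n<|s|$, we use the
  fact that $\mathcal A$ is upwards closed.

  (2) Otherwise, for every $k$, there is a $g_k$ that extends $g|k$ and such
  that $\blacksquare L_{g_k} \notin \mathcal B$. Let
  $M_m \eqdef L_g \cup \bigcup_{k \geq m} L_{g_k}$. The points of
  $M_m \diff L_g$ are of the form $x_{n,g_k(n)}$ with $m \leq k \leq n$, and
  there are finitely many of those for each $n$. Hence every open neighborhood
  of $p$ contains all but finitely many points of $M_m$, so $M_m$ is compact.
  Every open neighborhood of $p$ also contains $M_m \diff L_g$ for $m$ large
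  enough. It follows that $\blacksquare L_g$ is the increasing union of the
  elements $\blacksquare M_m$ of $\Open^2 X$. One of them is in $\mathcal B$.
  Since $\blacksquare M_m \subseteq \blacksquare L_{g_m}$, we obtain
  $\blacksquare L_{g_m} \in \mathcal B$, a contradiction.
\end{proof}

\begin{prop}
  \label{prop:fan}
  If $X$ has a fan, then $D(X)$ has a gap.
\end{prop}
\begin{proof}
  For open subsets $O$ and $O'$ of $D(X)$, let $O \R O'$ if and only if there
  is a finite sequence $s$, a \emph{witness}, such that
  \[
    (U_s,\emptyset) \in O, \quad\text{and}\quad
    (\emptyset,\blacksquare L_g) \in O' \text{ for every $g$ that extends } s.
  \]
  This relation is monotonic, relates $D(X)$ to itself, and clearly satisfies
  the condition on unions in its first argument. Let $s$ be a witness for
  $O \R \bigcup_i O'_i$. By Lemma~\ref{lem:fan}~(1), $s$ extends to some $g$
  such that $(U_{g|n},\emptyset) \in O$ for every $n$. Then
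  $(\emptyset,\blacksquare L_g)$ is in some $O'_i$. By
  Lemma~\ref{lem:fan}~(2), $g|n$ is a witness for $O \R O'_i$, for some $n$.
  Therefore $R$ is a link.

  We consider the open sets
  \begin{gather*}
    Z \eqdef \{(U,\mathcal W) \mid p \in U\}, \qquad
    Y \eqdef \{(U,\mathcal W) \mid V \in \mathcal W\}, \\
    Y_{n,j} \eqdef \{(U,\mathcal W) \mid U_{n,j} \in \mathcal W\},
  \end{gather*}
  and $W_0 \eqdef Z \cup Y$. The empty sequence is a witness for $W_0 \R W_0$,
  since $p \in V$ and $L_g \subseteq V$ for every $g$.

  Let $\nu$ be a subprobability valuation on $D(X)$, and $\epsilon>0$. For each
  $n$, the sets $Y_{n,j}$ increase to $Y$, because the second components
  $\mathcal W$ are Scott-open. We pick $j_n$ such that
  $\nu(Y_{n,j_n}) \geq \nu(Y)-\epsilon/2$. The sets
  \[
    Z_m \eqdef \{(U,\mathcal W) \mid p \in U, \text{ and } x_{n,j_n} \in U
    \text{ for every } n \geq m\}
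  \]
  are open, because $\{p\} \cup \{x_{n,j_n} \mid n \geq m\}$ is compact, and
  they increase to $Z$. We pick $m$ such that
  $\nu(Z_m) \geq \nu(Z)-\epsilon/2$, and we let $j \eqdef j_m$ and
  $W \eqdef Z_m \cup Y_{m,j}$. By (\ref{eq:mod}),
  $\nu(W) \geq \nu(W_0)-\epsilon$.

  By Proposition~\ref{prop:criterion}, it remains to show that there is no
  witness $s$ for $W \R W$. Assume there is one. The pair $(U_s,\emptyset)$ is
  not in $Y_{m,j}$, so it is in $Z_m$, whence $x_{m,j} \in U_s$. For every $g$
  that extends $s$, the pair $(\emptyset,\blacksquare L_g)$ is not in $Z_m$, so
  it is in $Y_{m,j}$, whence $x_{m,g(m)} \in U_{m,j}$. Since
  $x_{m,g(m)} \notin U_{m,g(m)}$, this forces $g(m)<j$. That holds for every
  extension $g$ of $s$, so $|s|>m$ and $s(m)<j$. But then
  $x_{m,j} \in U_s \subseteq U_{m,s(m)} \subseteq U_{m,j}$, which is
  impossible.
\end{proof}

\begin{lem}
  \label{lem:qcb}
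  If a qcb space $X$ is not core-compact, then $X$ or $\Open X$ has a fan.
\end{lem}
\begin{proof}
  Let $V$ be an open set, and $p$ be a point of $V$ with no open neighborhood
  $V' \Subset V$. Let $\mathcal P$ be a countable pseudobase, which we may
  assume closed under binary intersections. We assume that $X$ has no fan, and
  we build one in $\Open X$.

  Consider a sequence $x_k \to x \in V$. The members of $\mathcal P$ that are
  included in $V$ and contain $x$ and all but finitely many $x_k$ form a
  non-empty countable family, closed under binary intersections. Hence there is
  a decreasing sequence ${(S_n)}_{n \in \nat}$ of such members such that every
  open neighborhood of $x$ contains some $S_n$. If $S_n \not\Subset V$, then,
  since $V$ is Lindel\"of, $V$ is the union of an increasing sequence of open
  sets $U_{n,j}$, none of which contains $S_n$. If this happened for every $n$,
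  then picking $x_{n,j} \in S_n \diff U_{n,j}$ would give us a fan at $x$.
  Therefore $S_n \Subset V$ for some $n$.

  We enumerate the members $B \Subset V$ of $\mathcal P$, starting with one
  that contains $p$, and we let $B_0 \subseteq B_1 \subseteq \cdots$ be the
  successive finite unions. Then $B_n \Subset V$ for every $n$. By the previous
  paragraph, for every sequence $x_k \to x \in V$, some $B_n$ contains $x$ and
  all but finitely many $x_k$. In particular, $\bigcup_n B_n=V$.

  We claim that: $(*)$ for every open neighborhood $\mathcal A$ of $V$ in
  $\Open X$, there is an $n$ such that $\mathcal A$ contains every open
  superset of $B_n$. Otherwise, there are open sets $U_n \supseteq B_n$ outside
  $\mathcal A$. Let $V_m \eqdef V \cap \bigcap_{n \geq m} U_n$. A sequence that
  converges to a point of $V_m$ is eventually in some $B_N$, hence in all the
  sets $U_n$ with $n \geq N$. It is also eventually in $V$ and in the finitely
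  many sets $U_n$ with $m \leq n<N$. Hence $V_m$ is sequentially open, and
  therefore open. The sets $V_m \supseteq B_m$ increase to $V$, so some $V_m$
  is in $\mathcal A$. Then $U_m \in \mathcal A$, a contradiction.

  Since $\upc B_n \Subset V$, no open neighborhood of $p$ is included in
  $\upc B_n$. We pick one point outside $\upc B_n$ in each member of
  $\mathcal P$ that is not included in $\upc B_n$, and we list those points as
  $y_{n,0},y_{n,1},\cdots$, possibly with repetitions. Every open neighborhood
  of $p$ is a union of members of $\mathcal P$, so it contains some $y_{n,i}$.
  Let $\mathcal V \eqdef \blacksquare\{p\}$ and
  \begin{align*}
    \mathcal U_{n,j} & \eqdef \{U \in \mathcal V \mid y_{n,i} \in U
                       \text{ for some } i \leq j\}, \\
    \xi_{n,j} & \eqdef V \diff \dc\{y_{n,0},\cdots,y_{n,j}\}.
  \end{align*}
  The sets $\mathcal U_{n,j}$ are open in $\Open X$, and increase to
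  $\mathcal V$. The open set $\xi_{n,j}$ contains $B_n$, hence $p$, so it
  belongs to $\mathcal V \diff \mathcal U_{n,j}$. By $(*)$, every open
  neighborhood of $V$ in $\Open X$ contains $\xi_{n,j}$ for all large enough
  $n$ and all $j$. This is a fan in $\Open X$, at the point $V$ of
  $\mathcal V$.
\end{proof}

For dcpos, no countability assumption is needed in order to refute (M). It is
classical that $X$ is core-compact if and only if the membership relation is
open in the topological product of $X$ and $\Open X$ \cite{Book}; see \cite{JM}
for related uses of consonance. We show that superlinearity forces that
relation to be open.

\begin{prop}
  \label{prop:dcpo}
  Let $X$ be a dcpo. If $D(X)$ has the maximin property, then $X$ is
  core-compact.
\end{prop}
\begin{proof}
  For $h \in \Lform D(X)$ and $t \geq 0$, let $\mathcal A_t(h)$ be the element
  $\{U \in \Open X \mid h(U,\emptyset)>t\}$ of $\Open^2 X$, and let
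  \[
    P(h) \eqdef \sup \{t \geq 0 \mid h(\emptyset,\mathcal A_t(h))>t\},
  \]
  where $\sup\emptyset=0$. The map $P$ is monotonic and positively homogeneous.
  If $h$ is the supremum of a directed family ${(h_i)}_{i \in I}$, then
  $\mathcal A_t(h)$ is the directed union of the sets $\mathcal A_t(h_i)$, so
  $h(\emptyset,\mathcal A_t(h))=\sup_i h_i(\emptyset,\mathcal A_t(h_i))$. Hence
  $P$ is a prevision on $D(X)$.

  For $x \in X$ and $J \in \Open X$, we define $e_x,e^J \in \Lform D(X)$ by
  $e_x(U,\mathcal W) \eqdef \chi_U(x)$ and
  $e^J(U,\mathcal W) \eqdef \chi_{\mathcal W}(J)$. The maps $x \mapsto e_x$ and
  $J \mapsto e^J$ are Scott-continuous.

  Let $V$ be open and $p \in V$. For $0 \leq t<1$, we have
  $\mathcal A_t(e_p+e^V)=\blacksquare\{p\}$, which contains $V$. Hence
  $P(e_p+e^V) \geq 1$. By the maximin property, there is a superlinear
  prevision $F^- \leq P$ such that $F^-(e_p+e^V)>1/2$. Then
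  \[
    V' \eqdef \{x \mid F^-(e_x+e^V)>1/2\}, \qquad
    \mathcal A \eqdef \{J \mid F^-(e_p+e^J)>1/2\}
  \]
  are Scott-open neighborhoods of $p$ and of $V$, respectively.

  Let $x \in V'$, $J \in \mathcal A$, and $h \eqdef e_x+e^V+e_p+e^J$. By
  superlinearity, $P(h) \geq F^-(h)>1$. Hence
  $h(\emptyset,\mathcal A_t(h))>t$ for some $t>1$. This requires both $V$ and
  $J$ to be in $\mathcal A_t(h)$. In particular,
  $\chi_J(x)+\chi_J(p)=h(J,\emptyset)>1$, so $x \in J$.

  We have shown that $V'$ is included in every member of the Scott-open
  neighborhood $\mathcal A$ of $V$. Therefore $V' \Subset V$.
\end{proof}

\begin{thm}[Second characterization]
  \label{thm:higher}
  Let $X$ be a dcpo or a qcb space. The following are equivalent:
  \begin{enumerate}
  \item $X$ is core-compact;
  \item $\Lform T(X)$ is locally convex;
  \item every prevision on $T(X)$ is a pointwise supremum of superlinear
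    previsions.
  \end{enumerate}
  If $X$ is a qcb space, then they are also equivalent to:
  \begin{enumerate}
  \setcounter{enumi}{3}
  \item every sublinear prevision on $T(X)$ is a pointwise supremum of linear
    previsions;
  \item $T(X)$ has no gap.
  \end{enumerate}
\end{thm}
\begin{proof}
  If $X$ is core-compact, then $\Open X$, $\Open^2 X$, $\Open^3 X$ and $T(X)$
  are continuous lattices. Hence $(1) \Rightarrow (2) \Rightarrow (3)$ by
  Fact~\ref{fact:lc}, and $(3) \Rightarrow (4) \Rightarrow (5)$ by
  Lemma~\ref{lem:basic}.

  If $X$ is a dcpo, then $(3) \Rightarrow (1)$ by Lemma~\ref{lem:retract} and
  Proposition~\ref{prop:dcpo}. If $X$ is a qcb space that is not core-compact,
  then $D(X)$ or $D(\Open X)$ has a gap, by Lemma~\ref{lem:qcb} and
  Proposition~\ref{prop:fan}. So does $T(X)$, by Lemma~\ref{lem:retract}. This
  shows $(5) \Rightarrow (1)$.
\end{proof}

\begin{example}
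  Baire space $\nat^\nat$ is Polish, so it satisfies (A) and (M). It has a fan:
  $V$ is the whole space, $p$ is the zero sequence,
  $U_{n,j} \eqdef \{x \mid x(n)<j\}$, and $x_{n,j}$ has value $j$ at $n$ and
  $0$ elsewhere. Hence (A) and (M) both fail on the frame
  $\Open(\nat^\nat) \times \Open^2(\nat^\nat)$, with its Scott topology.
\end{example}

\begin{remark}
  We do not know whether (4) implies (1) in Theorem~\ref{thm:higher} when $X$
  is a dcpo that is not a qcb space. Proposition~\ref{prop:fan} shows that (4)
  fails as soon as $X$ or $\Open X$ has a fan.
\end{remark}

\section{Back to the isomorphism theorems}
\label{sec:back}

We can now say where the isomorphism theorems recalled in
Section~\ref{sec:repr} stop. A class of qcb spaces, resp.\ of dcpos, is a
\emph{type structure} if it contains $\Sierp$ and is closed under the finite
products and exponentials of the corresponding category.

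\begin{thm}
  Let $\rast$ be nothing, ``$\leq 1$'' or ``$1$''.
  \begin{enumerate}
  \item Let $X$ be a sober Borel space. If $X$ is quasi-Polish, then $r_\sub$
    is a homeomorphism onto $\Pred^\rast_\sub X$. Otherwise, neither $r_\sub$
    nor $\sup_X$ is surjective.
  \item Let $\mathbf C$ be a type structure of qcb spaces. If every member of
    $\mathbf C$ is core-compact, then $r_\sub$ is a homeomorphism onto
    $\Pred^\rast_\sub X$ for every $X \in \mathbf C$. Otherwise, there is a
    complete lattice $X \in \mathbf C$ for which neither $r_\sub$ nor $\sup_X$
    is surjective.
  \item Let $\mathbf C$ be a type structure of dcpos, and $\rast$ be nothing.
    The conclusion of the second isomorphism theorem holds for every member of
    $\mathbf C$ if and only if every member of $\mathbf C$ is core-compact.
  \end{enumerate}
\end{thm}
\begin{proof}
  The positive statements are the results of \cite{Iso,Err,Just} quoted in
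  Section~\ref{sec:repr}.

  Let $(F,W_0)$ be a gap on a space $X$. Since $F$ is normalized and sublinear,
  it belongs to $\Pred^\rast_\sub X$ and to $\Pred^\rast X$, whatever $\rast$
  is. By Lemma~\ref{lem:basic}~(2), it is neither in the image of $r_\sub$ nor
  in the image of $\sup_X$. Together with Theorem~\ref{thm:borel}, this proves
  (1).

  A type structure contains $T(Y)$ as soon as it contains $Y$. Let
  $Y \in \mathbf C$ fail to be core-compact. In the situation of (2), $T(Y)$
  has a gap by Theorem~\ref{thm:higher}, and we conclude as for (1). In the
  situation of (3), the same theorem shows that $T(Y)$ does not have the
  maximin property, so $\sup_{T(Y)}$ is not surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS}
I.~Battenfeld, M.~Schr\"oder, and A.~Simpson.
A convenient category of domains.
\emph{Electronic Notes in Theoretical Computer Science}, 172:69--99, 2007.

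\bibitem{Bouziad}
A.~Bouziad.
Borel measures in consonant spaces.
\emph{Topology and its Applications}, 70:125--132, 1996.

\bibitem{dB13}
M.~de~Brecht.
Quasi-Polish spaces.
\emph{Annals of Pure and Applied Logic}, 164(3):356--381, 2013.

\bibitem{dB18}
M.~de~Brecht.
A generalization of a theorem of Hurewicz for quasi-Polish spaces.
\emph{Logical Methods in Computer Science}, 14(1), 2018.

\bibitem{dB19}
M.~de~Brecht.
A note on the spatiality of localic products of countably based sober spaces.
Abstract, workshop CCC 2019.

\bibitem{LCS}
M.~de~Brecht, J.~Goubault-Larrecq, X.~Jia, and Z.~Lyu.
Domain-complete and LCS-complete spaces.
\emph{Electronic Notes in Theoretical Computer Science}, 345:3--35, 2019.

\bibitem{dBK}
M.~de~Brecht and T.~Kawai.
On the commutativity of the powerspace constructions.
\emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{ELS}
M.~Escard\'o, J.~Lawson, and A.~Simpson.
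Comparing Cartesian closed categories of (core) compactly generated spaces.
\emph{Topology and its Applications}, 143:105--145, 2004.

\bibitem{Cont}
J.~Goubault-Larrecq.
Prevision domains and convex powercones.
In \emph{FoSSaCS 2008}, LNCS 4962, pages 318--333. Springer, 2008.

\bibitem{Book}
J.~Goubault-Larrecq.
\emph{Non-Hausdorff Topology and Domain Theory}.
Cambridge University Press, 2013.

\bibitem{Iso}
J.~Goubault-Larrecq.
Isomorphism theorems between models of mixed choice.
\emph{Mathematical Structures in Computer Science}, 27(6):1032--1067, 2017.
Revised version: arXiv:2411.13500.

\bibitem{Err}
J.~Goubault-Larrecq.
Errata to ``Isomorphism theorems between models of mixed choice,'' fixes and
consequences.
\emph{Mathematical Structures in Computer Science}, 35:e23, 2025.

\bibitem{Bary}
J.~Goubault-Larrecq.
Semitopological barycentric algebras.
arXiv:2512.12865, 2025.

\bibitem{Just}
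J.~Goubault-Larrecq.
Just previsions.
arXiv:2605.10173, 2026.

\bibitem{Blog}
J.~Goubault-Larrecq.
When is $\mathcal L(X)$ locally convex? topological?
Blog post, \url{https://topology.lmf.cnrs.fr/?p=10084}.

\bibitem{Isbell}
J.~R.~Isbell.
Product spaces in locales.
\emph{Proceedings of the American Mathematical Society}, 81(1):116--118, 1981.

\bibitem{JM}
F.~Jordan and F.~Mynard.
Core compactness and diagonality in spaces of open sets.
arXiv:1011.3574, 2010.

\bibitem{Kechris}
A.~S.~Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{Keimel}
K.~Keimel.
Topological cones: functional analysis in a $T_0$-setting.
\emph{Semigroup Forum}, 77(1):109--142, 2008.

\bibitem{KP09}
K.~Keimel and G.~D.~Plotkin.
Predicate transformers for extended probability and non-determinism.
\emph{Mathematical Structures in Computer Science}, 19(3):501--539, 2009.

\bibitem{KP17}
K.~Keimel and G.~D.~Plotkin.
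Mixed powerdomains for probability and nondeterminism.
\emph{Logical Methods in Computer Science}, 13(1:2):1--84, 2017.

\bibitem{Plewe}
T.~Plewe.
Localic products of spaces.
\emph{Proceedings of the London Mathematical Society}, 73(3):642--678, 1996.

\bibitem{Preiss}
D.~Preiss.
Metric spaces in which Prohorov's theorem is not valid.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete},
27:109--116, 1973.

\bibitem{Schroder}
M.~Schr\"oder.
Extended admissibility.
\emph{Theoretical Computer Science}, 284(2):519--538, 2002.

\bibitem{Solecki}
S.~Solecki.
Covering analytic sets by families of closed sets.
\emph{Journal of Symbolic Logic}, 59(3):1022--1031, 1994.

\bibitem{Tix}
R.~Tix.
\emph{Stetige Bewertungen auf topologischen R\"aumen}.
Diplomarbeit, Technische Hochschule Darmstadt, 1995.

\bibitem{TKP}
R.~Tix, K.~Keimel, and G.~Plotkin.
Semantic domains for combining probability and non-determinism.
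\emph{Electronic Notes in Theoretical Computer Science}, 222:3--99, 2009.

\end{thebibliography}

\end{document}
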